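\documentclass[10pt, leqno]{article}
\usepackage{geometry}
\usepackage{amsmath, amsthm, amssymb, titlesec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\titleformat{\section}[block]{\scshape\filcenter}{\thesection.}{3pt}{}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\BB}{\mathsf{B}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\step}[1]{\smallskip\noindent\underline{Step #1:}}

\title{\large\textbf{THE OPTIMAL RATE IN THE CANONICAL NEIGHBORHOOD THEOREM FOR MEAN CURVATURE FLOW IN HIGHER CODIMENSION}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
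In dimensions $n\geq5$, we consider closed mean curvature flows in $\R^N$ with $|A|^2\leq c|H|^2$ for some $c<\frac4{3n}$. We show that near a point of large mean curvature $Q$ at time $t$, the flow is $C/\log(Q^2t)$-close to a convex ancient hypersurface flow. The constant does not depend on the initial immersion, and the logarithmic rate is optimal.
\end{abstract}

\section{Introduction}

Andrews and Baker \cite{AB} showed that mean curvature flow preserves the condition $|A|^2\leq c|H|^2$ in every codimension when $c\leq\frac4{3n}$. Under strict pinching of this kind, regions of high curvature are nearly hypersurfaces, by the planarity estimate of Naff \cite{Naf22} and its extension by Lynch \cite{Lyn}. Convexity estimates were proved by Lynch and Nguyen \cite{LN}, and pinched ancient solutions are studied in \cite{LNZ,Rua,Che}.

Following Perelman \cite{Per}, Naff \cite{Naf20} proved a canonical neighborhood theorem for $n\geq5$ and $c<\min\{\frac{3(n+1)}{2n(n+2)},\frac1{n-2}\}$. Given $\varepsilon$ and $K$, it provides a scale $\hat r$, depending on the initial immersion, such that the flow is $\varepsilon$-close to an ancient solution on a neighborhood of size $K/Q$ of each point with curvature $Q\geq1/\hat r$. Chow \cite{Cho} recently obtained this conclusion for $n\geq10$ under a tensorial condition weaker than $|A|^2\leq\frac1{n-2}|H|^2$. For hypersurfaces there are theorems of Haslhofer and Kleiner \cite{HK17} and of Bamler and Lai \cite{BL}. These results are qualitative: they give no relation between $\varepsilon$ and $\hat r$. Our main theorem finds the sharp relation.

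\begin{theorem}\label{main}
Let $n\geq5$, $N>n$, $0<c<\frac4{3n}$, $K\geq1$ and $\ell\geq2$. There is a constant $C=C(n,N,c,K,\ell)$ with the following property. Let $F:M\times[0,T)\to\R^N$ be a mean curvature flow of a closed $n$-manifold whose initial immersion satisfies $|H|>0$ and $|A|^2\leq c|H|^2$. If $Q=|H|(p_0,t_0)$ satisfies $Q^2t_0\geq C$, then in $B_{g(t_0)}(p_0,KQ^{-1})\times[t_0-KQ^{-2},t_0]$ the flow is
\[
\frac{C}{\log(Q^2t_0)}\text{-close in }C^\ell
\]
to an ancient model solution of type at most $n-\frac1c$.

If $c>\frac1{n-1}$, this rate cannot be replaced by $o(1/\log Q)$, even for one fixed flow.
\end{theorem}

An \emph{ancient model solution} is a convex, noncollapsed, ancient flow in an $(n+1)$-plane. It has \emph{type} $k$ if its blow-down is $\R^k\times S^{n-k}$. Closeness is defined in Definition \ref{close}. For $c<\frac1{n-2}$ the models are the sphere, the cylinder, the bowl and the oval, which are the models of \cite{Naf20}.

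Theorem \ref{main} strengthens the theorem of \cite{Naf20} in three ways. It covers the whole strict Andrews--Baker range. Its constant does not depend on the initial immersion. Finally, it shows that for fixed $K$ and $\ell$ the optimal scale $\hat r$ is exponentially small in $1/\varepsilon$. We do not determine the optimal dependence on $K$, and we do not treat $c\geq\frac4{3n}$.

The rate comes from a statement which involves no pinching: canonical neighborhoods of one fixed quality improve by themselves. In particular, the rate $1/\log Q$ also holds in Chow's theorem.

\begin{theorem}\label{improve}
Fix $0\leq\kappa\leq n-2$, and consider only models of type at most $\kappa$. There are $\varepsilon_*(n,N)>0$ and $C(n,N,K,\ell)$ with the following property. Let $F:M\times[0,t_0]\to\R^N$ be a closed mean curvature flow and let $\Lambda\geq1$. Suppose every point with $|H|^2t\geq\Lambda$ is $\varepsilon_*$-canonical. If $Q=|H|(p_0,t_0)$ satisfies $Q^2t_0\geq C\Lambda$, then in the neighborhood above the flow is $C/\log(Q^2t_0/\Lambda)$-close in $C^\ell$ to a model.
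\end{theorem}

To prove this, we choose the model which best approximates the flow, and show that the error decays geometrically from scale to scale except for one obstruction. The obstruction is the failure of Hamilton's Harnack inequality, and we bound it by a maximum principle of Hamilton--Ivey type. The blow-up method follows Simon \cite{Sim}. We rely on the classification of Bamler and Lai \cite{BL}, whose leading mode condition plays a role similar to that of our Lemma \ref{local}. A logarithmic lower bound for the principal curvatures near a nondegenerate neckpinch appears in \cite{DHS}.

Section \ref{prelim} collects the facts we need about models. Theorem \ref{improve} is proved in Section \ref{sec-improve}, and the estimate of Theorem \ref{main} in Section \ref{sec-main}. The Appendix shows that the rate is optimal.

\section{Preliminaries}\label{prelim}

From now on $H=|\vec H|$. Where $H>0$, put $\nu=\vec H/H$, $h=\langle A,\nu\rangle$, $\hat A=A-h\otimes\nu$, and
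\[
L=\partial_t-\Delta-2\nabla\log H\cdot\nabla .
\]
On a hypersurface flow we have $L(h/H)=0$ in an evolving orthonormal frame, and $Lf=0$ means that $Hf$ solves the linearized flow.

A \emph{model} is an ancient, complete, connected, nonflat, convex, noncollapsed flow in an affine $(n+1)$-plane $\Pi\subset\R^N$, extended maximally in time. We identify it with its arrival time $u$, defined by $u(F(p,t))=t$. Then $Du=\nu/H$ and
\begin{equation}\label{arrival}
\operatorname{tr}D^2u-D^2u(\nu,\nu)=-1 .
\end{equation}
Points with $Du\neq0$ are called regular. Put $D_k=n+2+k(n+1-k)+\frac12k(k+1)$.

\begin{proposition}[known properties of models]\label{models}\
\begin{enumerate}
\item[(a)] The function $u$ is defined on all of $\Pi$, is concave and $C^{1,1}$, and satisfies $|D^2u|\leq C(n)$. Also $|\nabla^\ell A|\leq C(n,\ell)H^{\ell+1}$. Models in $\R^{n+1}$ with $u_j(0)$ and $Du_j(0)$ bounded subconverge to a model of no larger type, smoothly near its regular points.
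\item[(b)] As $\rho\to\infty$, $\rho^{-2}u(\rho x)$ subconverges to a shrinking cylinder $\R^k\times S^{n-k}$. The Gaussian density ratios about any point are nondecreasing in the scale and tend to the entropy $\Theta_k$ of this cylinder. They are constant only for the cylinder, and $\Theta_0<\Theta_1<\dots<\Theta_{n-1}$.
\item[(c)] A model is either a translator, or the product of $\R^l$ with a compact model, which shrinks to a round point. On the past of any regular point, $H$ is bounded and $\inf H=0$. At a regular point, $D^2u<0$ if and only if the model is compact.
\item[(d)] The compact models of type $k$ in $\R^{n+1}$ form a topological manifold of dimension $D_k$. Every model is a limit of compact models of its own type.
\end{enumerate}
\end{proposition}

For (a) and (b), see \cite{HK15,HK17,BLL,Hui90,Sto}. Part (c) combines the classification in \cite[Section 1.2]{BL} with \cite{Hui84} and with Hamilton's Harnack inequality and its equality case \cite{Ham95}. Part (d) is also from \cite[Section 1.2]{BL}. There the compact models with given axis, extinction point and extinction time are parametrized homeomorphically by positive definite $k\times k$ matrices. Semidefinite matrices give the products, and the translators are limits of these flows.

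Throughout, $\kappa\leq n-2$ is fixed and all models have type at most $\kappa$.

\begin{definition}[cf.\ \cite{Naf20}]\label{close}
Rescale so that $H(p,t)=1$. The flow is \emph{$\varepsilon$-close in $C^\ell$} to a model $\bar F$ in $B_{g(t)}(p,K)\times[t-K,t]$ if the following holds. There are a point $\bar p$ with $H(\bar p,t)=1$, a domain $V\supset B_{\bar g(t)}(\bar p,K)$, and a diffeomorphism $\Psi$ from $V$ onto a domain containing $B_{g(t)}(p,K)$, with $\Psi(\bar p)=p$, such that
\[
\|F(\cdot,s)\circ\Psi-\bar F(\cdot,s)\|_{C^\ell(V,\bar g(t))}<\varepsilon\qquad\text{for }s\in[t-K,t].
\]
The point $(p,t)$ is \emph{$\varepsilon$-canonical} if this holds with $K=1/\varepsilon$ and $\ell=[1/\varepsilon]$.
\end{definition}

We give spacetime the scale-invariant metric $H^2g+H^4dt^2$, with distance $\dd$ and closed balls $\BB(z,R)$. The \emph{past} of $z$ consists of the points reached from $z$ by paths along which $t$ does not increase. We write $|z-z'|=|F(z)-F(z')|+|t-t'|^{1/2}$.

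Suppose that estimates $|\nabla^\ell A|\leq C_\ell H^{\ell+1}$ hold near $z$. Then $H/H(z)$, its reciprocal, and $H(z)|z-\cdot|$ are bounded on $\BB(z,R)$ in terms of $R$. If the estimates hold on $\BB(z_j,R_j)$ with $R_j\to\infty$, we may normalize $H(z_j)=1$ and apply local compactness \cite[Appendix]{Naf20}. This gives a pointed limit: a connected spacetime, complete for $\dd$, possibly with a final time slice as boundary. Its time slices need not be complete.

If the points of $\BB(z_j,R_j)$ are $\varepsilon_j$-canonical with $\varepsilon_j\to0$, then the past of each point of the limit is a model up to that time. These pasts are nested, and a model is determined by its past. So the limit is a model, possibly cut off at a final time.

On $TM\oplus\R\nu$ define a symmetric form $S$ by
\[
S(X,Y)=-\frac{h(X,Y)}H,\qquad S(X,\nu)=-\frac{\nabla_XH}{H^2},\qquad S(\nu,\nu)=-\frac{\partial_tH}{H^3},
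\]
and let $\mu$ be its largest eigenvalue. For a hypersurface, $S=D^2u$. Thus $\mu\leq0$ on models, and $\mu\leq C\varepsilon$ at $\varepsilon$-canonical points.

Let $\bar u$ be a model in $\Pi$, and let $\pi$ be the projection to $\Pi$. Its \emph{defect} on a flow $F$ is the pair $w=(f,y)$, where
\[
f=\bar u(\pi F)-t,\qquad y=F-\pi F,\qquad |w|:=H^2|f|+H|y| .
\]
The size $|w|$ is scale invariant. A \emph{Jacobi field} is a pair $(f,y)$ with $Lf=0$ and $(\partial_t-\Delta)y=0$.

\begin{lemma}[linearization]\label{linear}
Let flows converge as above to a limit $\MM$. Suppose the defects $w_j$ of models $\bar u_j$ are $O(\delta_j)$ on compact sets, where $\delta_j\to0$. Then, along a subsequence, $\bar u_j$ converges to a model containing $F(\MM)$, and $w_j/\delta_j$ converges smoothly to a Jacobi field.

If $y_j=O(\eta_j)$, then the projected flow has a local arrival time $u_j$. Both \eqref{arrival} and $S=D^2u_j$ hold for it up to errors $O(\eta_j^2)$ in every $C^\ell$.
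\end{lemma}

\begin{proof}
The functions $y_j$ solve the heat equation, so their derivatives obey the same bounds as $y_j$. The quantities $g$, $H$, $h$ are even in $y$, which gives the last assertion. It also follows that $F$ maps $\MM$ by a local diffeomorphism into the limit plane. The $\bar u_j$ are bounded on an open set, so they subconverge by Proposition \ref{models}(a).

Next,
\[
(\partial_t-\Delta)f_j=-1-\operatorname{tr}_{TM}D^2(\bar u_j\circ\pi_j).
\]
The right side is a smooth function of position and tangent plane. By \eqref{arrival} it vanishes when $\nabla f_j=0$ and $\nabla y_j=0$. To first order it equals $-2HS(\nu,\nabla f_j)=2\nabla\log H\cdot\nabla f_j$. Schauder estimates finish the proof.
\end{proof}

\section{Proof of Theorem 1.2}\label{sec-improve}

In this section constants depend only on $n$ and $N$ unless stated otherwise. Fix a spacetime origin. For $r\geq0$ put
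\[
\varrho_r=r+|F|+|t|^{1/2}+H^{-1},
\]
and for $r>0$ and $|a|\leq1$ put
\[
\omega_{a,r}=(\varrho_r/r)^a(\varrho_rH)^3 .
\]
Our first lemma says that errors cannot concentrate where $\varrho_rH$ is large. It applies to three kinds of functions $v$:
\begin{enumerate}
\item[(i)] $v=\min\{1,|w|\}$, where $w$ is the defect of a model;
\item[(ii)] $v=|w|$, where $w$ is a Jacobi field;
\item[(iii)] $v=H^2\phi$, where $\phi\geq0$ is a continuous viscosity subsolution of $L$.
\end{enumerate}

\begin{lemma}[localization]\label{local}
There are $R$, $K_*$ and $\varepsilon$ with the following property. If the points of $\BB(z,R)$ are $\varepsilon$-canonical and $\varrho_rH>K_*$ at $z$, then
\[
\frac{v}{\omega_{a,r}}(z)\leq\frac13\sup_{\BB(z,R)}\frac v{\omega_{a,r}} .
\]
\end{lemma}

\begin{proof}
On $\BB(z,R)$ we have $|\varrho_r-\varrho_r(z)|\leq C(R)/H(z)$. So it suffices to find $R$ and $\varepsilon$ such that
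\[
v(z)\leq\tfrac14\sup_{\BB(z,R)}(H(z)/H)^3v .
\]
If there are none, we obtain flows converging to a model $u$, with $H(z_j)=1$, $t(z_j)=0$, $\delta_j=v_j(z_j)>0$, and $v_j\leq4\delta_jH^3$ on larger and larger balls. We work on $\{t\leq0\}$, where $H$ is bounded.

Consider case (ii), or case (i) with $\delta_j\to0$. Then $w_j/\delta_j$ subconverges to a nonzero Jacobi field with $|f|\leq4H$ and $|y|\leq4H^2$. One of $|f|$, $|y|$ has a finite positive supremum. The points where it is nearly attained have $H$ bounded below. Passing to a limit based at such points, we may assume it is attained. By the strong maximum principle, the function is a positive constant on the past of that point. This is impossible, since $\inf H=0$ there. Case (iii) is the same, using upper semicontinuous limits and the strong maximum principle of \cite{DaL}.

There remains case (i) with $\delta_j$ bounded below. Now $|w_j|\leq4H^3$ where $H<\frac12$. So the planes converge, and the limit of $y_j$ is an affine function which tends to zero as $H\to0$. Looking at the blow-down, we see that it vanishes. The models then converge to a model $\bar u$ in the plane of $u$. The function $f=\bar u-u$ is nonzero at the base point, and $|f|\leq4H$ where $H<\frac12$.

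Each point with $H\geq\frac12$ is within bounded distance of a ball of definite size on which $H<\frac12$. Since $D^2f$ is bounded, $f$ is bounded. As before, we may assume that $|f|$ attains its supremum $s>0$ at a regular point of $u$. That point is also regular for $\bar u$. Indeed, if $f=s$ there, then $D\bar u$ is a multiple of $Du$ with factor at least one. If $f=-s$ there, then the superlevel set of $\bar u$ through the point contains that of $u$, so it has interior. Thus two smooth flows touch from one side. The strong maximum principle gives $|f|=s$ on the past of the point, and we have the same contradiction.
\end{proof}

Since our flows are only immersed, we must keep track of sheets. Call a flow \emph{admissible} if it is closed or is a pointed limit, ends at time $0$, and all its points with $H\geq1$ and $t\geq-1$ are $\varepsilon$-canonical.

Let $\varepsilon$ be small. By Proposition \ref{models}(a) and (c), each point $z$ with $H$ large and $t\geq-\frac12$ has a \emph{parent}. This is a point with curvature $H(z)/2$, joined to $z$ by a path of $\dd$-length at most $C_1$ along which $t$ does not increase. Fix a choice of parents. For $\rho\geq1/H(z)$, the \emph{ancestor} $z^\rho$ is the first point with $H\leq1/\rho$ in the chain of parents starting at $z$. Summing a geometric series gives $|z-z^\rho|\leq C\rho$.

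Let $z_0$ be a point of large curvature at time $0$, with $F(z_0)=0$. Put $r_l=2^l/H(z_0)$ and $z_l=z_0^{r_l}$. Let $\Sigma$ be the component of $\{\varrho_0<c_0\}$ which contains $z_0$.

\begin{lemma}[there is only one sheet]\label{sheet}
There are $c_0$, $R_1$ and $\varepsilon$ such that the following holds. If $z\in\Sigma$ satisfies $r_l\leq\varrho_{r_i}(z)<2r_l\leq c_0$ and $\varrho_{r_i}H(z)\leq2K_*$, then $z\in\CC_l:=\BB(z_l,R_1)$.
\end{lemma}

\begin{proof}
On a model, two points with $H$ comparable to $1/\rho$ and $|z-z'|\leq C\rho$ are at bounded $\dd$-distance, by Proposition \ref{models}(a). So there is $R_0$ with the following property. For any $R'$, once $\varepsilon$ and $c_0$ are small, two such points of an admissible flow with $\rho\leq2c_0$ have either $\dd\leq R_0$ or $\dd>R'$. Take $R'=2R_0+10C_1+1$.

Consider the relation $\dd(z^\rho,z'^\rho)\leq R_0$, at scales $\rho$ which are at least $|z-z'|/2$, $1/H(z)$ and $1/H(z')$. By the dichotomy, it is transitive, and it holds at scale $\rho$ if and only if it holds at scale $2\rho$. For two points which are close for $\dd$, it holds at the first such scale, hence at all later ones.

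Since $\Sigma$ is connected, each $z\in\Sigma$ is related to $z_0$ at the scale $r_{l'}\in[c_0,2c_0)$. Descending, it is related to $z_0$ at scale $2r_l$. Finally, $z^{2r_l}$ is a bounded number of steps from $z$, because $r_lH(z)\leq2K_*$.
\end{proof}

We now study Jacobi fields on models. Put $\alpha=1/n$, and let $a\in\{-\frac12,\frac\alpha2,\alpha\}$. Let $\JJ_a(u)$ be the space of solutions of $Lf=0$ on the regular set of $u$ with
\[
\|f\|_a:=\sup H^2|f|/\omega_{a,1}<\infty .
\]
Write $D(k,a)=n+2$ if $a<0$, and $D(k,a)=D_k$ if $a>0$.

Suppose $u$ is the product of $\R^k$ with a compact model, and use coordinates $(\zeta,\xi)\in\R^k\times\R^{n-k+1}$. Then we have the solutions
\begin{equation}\label{explicit}
1,\quad \zeta_i,\quad \partial_{\xi_\beta}u;\qquad\qquad \zeta_i\zeta_j+2\delta_{ij}u,\quad \zeta_i\,\partial_{\xi_\beta}u .
\end{equation}
The first group lies in $\JJ_{-1/2}$, and both groups lie in $\JJ_{\alpha/2}$.

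On the cylinder $\R^k\times S^m$, $L$ is the heat operator. Its homogeneous solutions are products of Hermite polynomials and spherical harmonics, of degrees $i+j(j+m-1)/m$ with integers $i,j\geq0$. The degrees below $2+\frac2n$ and below $3$ are $0$, $1$, $2$, and the corresponding solutions are spanned by \eqref{explicit}. Expanding in Gaussian $L^2$, we find that $\dim\JJ_a=D(k,a)$ on the cylinder. We also find that no nonzero solution on the cylinder with vertex at the origin satisfies
\begin{equation}\label{homog}
H^2|f|\leq C\varrho_0^a(\varrho_0H)^3 .
\end{equation}

Now let $u_j\to u$ be models, and let $f_j\in\JJ_a(u_j)$ have norm one. Choose $x_j$ where $H^2|f_j|\geq\frac12\omega_{a,1}$, and call $\rho_j=\varrho_1(x_j)$ the \emph{scale} of $f_j$. By Lemma \ref{local}, $1\leq\rho_jH(x_j)\leq K_*$. If $\rho_j$ is bounded, then $f_j$ subconverges to a nonzero element of $\JJ_a(u)$. If $\rho_j\to\infty$, then $\rho_j^{-2}u_j(\rho_jx)$ subconverges to a model, and $\rho_j^{-2-a}f_j(\rho_jx)$ subconverges to a nonzero solution on it which satisfies \eqref{homog}.

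\begin{lemma}[dimension bound]\label{dim}
If the $u_j$ have the same type as $u$, then $\rho_j$ is bounded. A model of type $k$ has $\dim\JJ_a\leq D(k,a)$.

The same bound holds for solutions defined only for $t\leq t_1$, and restriction to this set is injective on $\JJ_a$. Every solution of the heat equation on such a set with $H|y|\leq C\omega_{\alpha,1}$ is an affine function of position.
\end{lemma}

\begin{proof}
The density ratios of $u_j$ about the origin are at most $\Theta_k$. At a large fixed scale they are close to $\Theta_k$ for large $j$. So if $\rho_j\to\infty$, the rescaled limit has constant density and is a cylinder. This contradicts \eqref{homog}.

Apply this to a sequence $u_j$ of blow-downs of one model. Choose $D(k,a)$ regular points of the limit cylinder such that evaluation at them is injective on its space $\JJ_a$. Then evaluation is injective on $\JJ_a(u_j)$ for large $j$. This argument is unchanged on $\{t\leq t_1\}$, and the evaluation points correspond to very negative times. For $y$, the same argument bounds the dimension by $n+2$, which the affine functions already fill.
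\end{proof}

Call a model \emph{full} if $\dim\JJ_a=D(k,a)$ for all three values of $a$. Then $\JJ_\alpha=\JJ_{\alpha/2}$, and each solution with this growth on $\{t\leq t_1\}$ extends to an element of $\JJ_\alpha$.

\begin{lemma}[integrability]\label{integrable}
A compact model $u$ is full. For each $f\in\JJ_\alpha(u)$ there are models $u^\tau$ of the same type such that $(u^\tau-u)/\tau\to f$ as $\tau\to0$, smoothly near regular points.
\end{lemma}

\begin{proof}
For $a<0$, use the solutions $1$ and $\partial_iu$. Let $a>0$, and let $s\mapsto u_s$ be a chart from Proposition \ref{models}(d), with $u_0=u$. Take $s_j\neq s_j'$ tending to zero. Let $w_j$ be the defect of $u_{s_j'}$ on the flow $u_{s_j}$, and put
\[
\delta_j=\sup\min\{1,|w_j|\}/\omega_{a,1}.
\]
Since $\omega_{a,1}$ is proper on the regular set, $0<\delta_j\to0$. Choose $x_j$ where half the supremum is attained, and put $\rho_j=\varrho_1(x_j)$. Then $\rho_jH(x_j)\leq K_*$ and $\delta_j\rho_j^a\leq2$.

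Suppose $\rho_j\to\infty$. After rescaling by $\rho_j$, both flows converge to cylinders with vertex at the origin. The size of their defect is invariant under dilation, and by the weighted bound it tends to zero along each regular ray toward the origin. So it vanishes, and therefore $\delta_j\rho_j^a\to0$. Lemma \ref{linear} now produces a nonzero solution on the cylinder satisfying \eqref{homog}, which is impossible. Hence $\rho_j$ is bounded, and $(u_{s_j'}-u_{s_j})/\delta_j$ subconverges to a nonzero element of $\JJ_a(u)$.

Let $D'=\dim\JJ_a(u)\leq D_k$. Let $\mathrm{ev}$ be evaluation at $D'$ regular points, chosen to be an isomorphism on $\JJ_a(u)$. We have just shown that $s\mapsto\mathrm{ev}(u_s)$ is injective near $0$. By invariance of domain, $D'=D_k$ and this map is open. Define $u^\tau$ by $\mathrm{ev}(u^\tau-u)=\tau\,\mathrm{ev}(f)$. The compactness above shows that $(u^\tau-u)/\tau\to f$.
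\end{proof}

\begin{lemma}[approximation of Jacobi fields]\label{approx}
Every model is full. If $u_j\to u$, then along a subsequence every $f\in\JJ_a(u)$ is a limit of solutions $f_j\in\JJ_a(u_j)$ with $\|f_j\|_a$ bounded.
\end{lemma}

\begin{proof}
We show that if the $u_j$ are full, then $u$ is full and the approximation holds. The first assertion then follows from Lemma \ref{integrable} and Proposition \ref{models}(d).

Let $u$ have type $k$, and assume all $u_j$ have type $k'\geq k$. It suffices to find subspaces $Y_j\subset\JJ_a(u_j)$ of dimension $D(k,a)$ whose unit vectors have bounded scale. For then a uniformly independent basis of $Y_j$ subconverges to an independent set in $\JJ_a(u)$, which is a basis by Lemma \ref{dim}. We use induction on $k'-k$. If $k'=k$, take $Y_j=\JJ_a(u_j)$.

Otherwise fix $\Theta\in(\Theta_k,\Theta_{k+1})$. Let $\sigma_j\to\infty$ be a scale at which the density ratio of $u_j$ about the origin equals $\Theta$. Rescaling by $\sigma_j$, we get a limit model $u'$ of type larger than $k$. It is singular at the origin, with density in $[\Theta_k,\Theta]$. By Proposition \ref{models}(c), $u'$ is the product of $\R^k$ with a compact model.

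Let $Y\subset\JJ_a(u')$ be spanned by \eqref{explicit}, using only the first group if $a<0$. Blowing up at the origin, these functions become the homogeneous basis on the cylinder. So no nonzero element of $Y$ satisfies \eqref{homog}. By induction, a basis of $Y$ is approximated on the rescaled $u_j$, with bounded norms. Let $Y_j$ be the span of the approximations.

Suppose unit vectors $f_j\in Y_j$ have scales $\rho_j\to\infty$. If $\rho_j/\sigma_j\to0$, then the limit at scale $\rho_j$ has density ratios in $[\Theta_k,\Theta]$. It is therefore a cylinder, contradicting \eqref{homog}. So we may assume $\rho_j\geq c\sigma_j$. The functions $\sigma_j^{-2-a}f_j(\sigma_jx)$ are locally bounded on the regular set of $u'$, so their coefficients in the approximating basis are bounded. Their limit lies in $Y$ and satisfies \eqref{homog}, so it is zero. Hence the coefficients tend to zero, and so do the norms of these rescaled functions. This contradicts the choice of $x_j$, since $\rho_j\geq c\sigma_j$.
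\end{proof}

We return to an admissible flow. Fix $c_1\ll c_0$ such that $\CC_l\subset\Sigma$ when $r_l\leq c_1$. Fix also a small $\epsilon_0$. If the defect of a model $\bar u$ is less than $\epsilon_0$ on $\CC_l$, then $\frac12\leq H|D\bar u|\leq2$ there, by interpolation with the bound for $D^2\bar u$. Define
\[
d_l(\bar u)=\min\Big\{\epsilon_0,\sup_{\CC_l}|w|\Big\}\ \text{ if }r_l\leq c_1,\qquad d_l(\bar u)=\epsilon_0\ \text{ otherwise},
\]
\[
\Phi_i(\bar u)=\sum_{l\geq i}2^{-\alpha(l-i)}d_l(\bar u),\qquad \EE_i=\inf_{\bar u}\Phi_i(\bar u)>0 .
\]
These quantities control the defect on the whole sheet:
\begin{equation}\label{global}
\min\{1,|w|\}\leq C\,\Phi_i(\bar u)\,\omega_{\alpha,r_i}\qquad\text{on }\Sigma .
\end{equation}
To see this, take a point where $\min\{1,|w|\}/\omega_{\alpha,r_i}$ is at least half its supremum. If $\varrho_{r_i}>c_1$ there, the ratio is at most $(r_i/c_1)^\alpha\leq C\Phi_i$. Otherwise, by Lemmas \ref{local} and \ref{sheet}, the point lies in some $\CC_l$ with $l\geq i$, and $\omega_{\alpha,r_i}\geq2^{\alpha(l-i)}$ there.

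The next proposition is the main step.

\begin{proposition}[decay of the error]\label{decay}
If $\varepsilon$ and $r_i$ are small enough and $i\geq1$, then
\[
\EE_{i-1}\leq2^{-\alpha/2}\EE_i+C\sum_{l\geq i,\ r_l\leq c_1}2^{-\alpha(l-i)}\mu_+(z_l).
\]
\end{proposition}

\begin{proof}
Suppose the inequality fails along a sequence with $\varepsilon\to0$, $r_i\to0$ and $C\to\infty$, indexed by $j$. Write $\delta=\EE_i$. By \eqref{global}, $\EE_{i-1}\leq C\delta$. Hence $\mu_+(z_l)=o(\delta)$ for each fixed $l-i\geq0$. After rescaling by $r_i$, the flows based at $z_i$ converge to a model $u$, cut off at time $0$. Using $u$ as a competitor shows that $\delta\to0$.

\step{1} We construct a variation which increases concavity. Let $x_q$ be the limit of $F(z_{i+q})$. We claim that for some $q$ there is $f_0\in\JJ_\alpha(u)$ with $D^2f_0(x_q)>0$ on the kernel of $D^2u(x_q)$.

Indeed, rescale $u$ by $2^q$. Along a subsequence it converges to a cylinder $u_{\rm cyl}$ of some type $k$, and $2^{-q}x_q$ converges to a regular point. The kernels accumulate in the axis. The Hessian of $|\zeta|^2+2ku_{\rm cyl}$ is positive on the axis, and Lemma \ref{approx} transfers this solution to $u$ for large $q$. Fix such $q$ and $f_0$.

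\step{2} We choose the best compact model. For a model $\bar u$, let $\lambda(\bar u)$ be the largest eigenvalue of $D^2\bar u$ at $\pi F(z_{i+q})$. By Proposition \ref{models}(c) and (d), there is a model with $\Phi_i\leq(1+\frac1j)\delta$ and $\lambda\leq-\eta_j$, for some $0<\eta_j\leq\delta/j$.

The models with $\Phi_i\leq2\delta$ form a compact set, on which $\Phi_i$ and $\lambda$ are continuous. Let $\bar u_j$ minimize $\Phi_i$ subject to $\lambda\leq-\eta_j$. This model is compact. By \eqref{global} and Lemma \ref{linear}, $\bar u_j\to u$, and the defects satisfy $w_j/\delta\to w=(f,y)$. By Lemmas \ref{dim} and \ref{approx}, $f\in\JJ_{\alpha/2}(u)$ and $y(x)=Bx+b$ is affine.

\step{3} We vary the minimizer. Fix $\theta\in(0,1)$. By Lemma \ref{approx}, we can approximate $f$ and $f_0$ by solutions $f_j'$ and $f_{0,j}'$ on $\bar u_j$, bounded in $\|\cdot\|_{\alpha/2}$. By Lemma \ref{integrable}, there is a curve of models through $\bar u_j$ with velocity $-f_j'-\theta f_{0,j}'$.

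Identify the plane $\Pi$ of $\bar u_j$ with that of $u$ by a small rigid motion. Compose the curve with the flow of the Killing field $(x,x')\mapsto(-B^Tx',Bx+b)$ on $\Pi\times\Pi^\perp$. To first order, this flow changes the defect by $-(0,Bx+b)$, up to terms of size $O(H|x'|)$. It changes $\lambda$ by $O(\delta)$.

The first variation $\dot w_j$ of the defect therefore satisfies
\[
\dot w_j\to-w-\theta(f_0,0)\ \text{ locally},\qquad \sup_{\CC_l}|\dot w_j|\leq C2^{\alpha(l-i)/2}\ \text{ whenever }d_l<\epsilon_0 .
\]
Here $C$ is independent of $j$, $l$ and $\theta$.

We check that the curve respects the constraint for small positive parameter. Suppose $\lambda(\bar u_j)=-\eta_j$, and let $e_j\to e$ be unit eigenvectors for this eigenvalue. Then $e\in\ker D^2u(x_q)$. By Lemma \ref{linear},
\[
o(\delta)=\mu_+(z_{i+q})\geq-\eta_j-\delta\,D^2f(e,e)+o(\delta).
\]
So $D^2f(e,e)\geq0$, and $D^2(f+\theta f_0)(e,e)>0$. Thus $\lambda$ decreases along the curve when $j$ is large.

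\step{4} We use minimality. The upper right derivative of $d_l$ along the curve is at most $C2^{\alpha(l-i)/2}$ for every $l\geq i$. For fixed $l-i$, convexity of the supremum norm bounds it by
\[
\delta^{-1}\Big(\sup_{\CC_l}|w_j+\delta\dot w_j|-\sup_{\CC_l}|w_j|\Big)\leq C\theta\,2^{\alpha(l-i)/2}-\frac{d_l}\delta+o(1).
\]
The upper right derivative of $\Phi_i$ is nonnegative. Summing in $l$, and letting first $j\to\infty$ and then $\theta\to0$, we get $d_l(\bar u_j)=o(\delta)$ for each fixed $l-i\geq0$.

By Lemma \ref{sheet}, $w$ vanishes where $\varrho_1H\leq K_*$. By Lemma \ref{local}, $w$ vanishes identically. Hence $d_{i-1}(\bar u_j)=o(\delta)$ as well, and
\[
\EE_{i-1}\leq d_{i-1}(\bar u_j)+2^{-\alpha}\Phi_i(\bar u_j)\leq(2^{-\alpha}+o(1))\delta .
\]
This is a contradiction.
\end{proof}

Since $\EE_i\leq C$ always, iteration gives
\[
\EE_0\leq C\sum_{r_l\leq c_1}2^{-\alpha l/2}\mu_+(z_l)+CH(z_0)^{-\alpha/2}.
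\]
In particular,
\begin{equation}\label{rate}
\mu\leq\frac1{1+\log H}\ \text{ on }\{H\geq1,\ t\geq-1\}\qquad\Longrightarrow\qquad\EE_0\leq\frac C{\log H(z_0)} .
\end{equation}
A flow as in Theorem \ref{improve} becomes admissible if we rescale it so that $t_0=2\Lambda$ and then shift time. After this normalization, $H(z_0)^2=Q^2t_0/2\Lambda$. The next proposition supplies the hypothesis of \eqref{rate}.

\begin{proposition}[Harnack inequality with logarithmic error]\label{harnack}
There is $\varepsilon>0$ with the following property. If all points of a closed flow with $H^2t\geq\Lambda\geq1$ are $\varepsilon$-canonical, then at these points
\[
\mu\leq\Big(1+\tfrac12\log(H^2t/\Lambda)\Big)^{-1}.
\]
\end{proposition}

\begin{proof}
Put $Y=H^{-1}\nabla(h/H)$ and
\[
\psi=1+\tfrac12\log(H^2t/\Lambda)+j^3|h/H|^2+j|Y|^2 .
\]
We show that for some large $j$, the choice $\varepsilon=j^{-7}$ forces $\mu\psi<1$ on $\{H^2t\geq\Lambda\}$. If not, then for each $j$ there are a flow and a first point $z_0$ at which $\mu\psi=1$. From now on $\mu$ denotes the value at $z_0$. Since $\mu\leq Cj^{-7}$, the logarithm dominates $\psi(z_0)$. By \eqref{rate}, there is a model $\bar u_j$ with $\Phi_0\leq C\mu$.

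Rescale so that $H(z_0)=1$, and let $u$ be the limit model. The $y$-component of the limit of $w_j/\mu$ is affine. After moving $\bar u_j$ by a rigid motion of size $O(\mu)$, we may therefore assume $y_j=o(\mu)$. By Lemma \ref{linear}, the flow is then a hypersurface flow up to errors $o(\mu^2)$, and its local arrival time satisfies $u_j-\bar u_j=O(\mu)$ in every $C^\ell$. We suppress these errors, since we only use the identities below up to $o(\mu^2)$.

\step{1} We compute at $z_0$. Let $e$ be a unit vector with $Se=\mu e$, and write $e=\gamma\nu+e^\top$. Put $\phi=\partial_e^2u_j$ and $Z=D^2\partial_eu_j$. Differentiating $\nu=Du_j/|Du_j|$ in the direction $e$ gives
\[
\nu'=\mu e^\top,\qquad\nu''=\nabla\phi-\mu^2\big(2\gamma e^\top+(1-\gamma^2)\nu\big).
\]
Differentiating \eqref{arrival} twice gives
\[
\operatorname{tr}_{TM}D^2\phi=4Z(\nu',\nu)+2S(\nu',\nu')+2S(\nu'',\nu).
\]
Write $S_{\nu\nu}=S(\nu,\nu)$. We have $L\phi=-\operatorname{tr}_{TM}D^2\phi+2S(\nu,\nabla\phi)$, and
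\[
S(e^\top,\nu)=\gamma(\mu-S_{\nu\nu}),\qquad S(e^\top,e^\top)=(1-2\gamma^2)\mu+\gamma^2S_{\nu\nu}.
\]
Therefore
\begin{equation}\label{Lphi}
L\phi=-4\mu Z(e^\top,\nu)+(8\gamma^2-2)(\mu-S_{\nu\nu})\mu^2 .
\end{equation}

Let $\tilde\phi$ be any Rayleigh quotient of $S$ which equals $\mu$ at $z_0$. Then $1/\tilde\phi-\psi$ has a minimum at $z_0$ relative to nearby earlier times. Since $|\nabla\psi|+|\partial_t\psi|\leq Cj^3$, we obtain
\begin{equation}\label{touch}
\nabla\tilde\phi=o(\mu),\qquad\partial_t\tilde\phi\geq-o(\mu),\qquad-\mu^{-2}L\tilde\phi\leq L\psi+o(1).
\end{equation}
Up to errors $O(j^{-7})$, we have
\[
L\log H=|A|^2-|\nabla H|^2,\qquad L|h/H|^2=-2|Y|^2,\qquad L|Y|^2\leq C|Y|-2|\nabla Y|^2 .
\]
Hence
\begin{equation}\label{Lpsi}
L\psi\leq|A|^2-j^3|Y|^2-2j|\nabla Y|^2+o(1).
\end{equation}

\step{2} We show that $u$ is cylindrical to second order at the base point. Take for $\tilde\phi$ the Rayleigh quotient of the vector field
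\[
e-\mu\langle x,e^\top\rangle(\nu-\gamma e),
\]
where $\nu$, $\gamma$ and $e^\top$ are frozen at $z_0$. Then $\nabla\tilde\phi=\nabla\phi$ at $z_0$, and
\[
L\tilde\phi=L\phi+4\mu Z(e^\top,\nu-\gamma e)+O(\mu^2)=-4\mu\gamma\,\nabla_{e^\top}\phi+O(\mu^2)=O(\mu^2).
\]
By \eqref{touch} and \eqref{Lpsi}, $Y\to0$ and $\nabla Y\to0$. So the first two derivatives of $h/H$ vanish at the base point of $u$.

The Ricci identity gives $\lambda_i\lambda_l(\lambda_i-\lambda_l)=0$ for the principal curvatures. Thus they are $0$ and $1/m$, where $m$ is the rank of $h$. We have $m\geq2$, since otherwise $u$ would split off $\R^{n-1}$. The Codazzi equation and its derivative now give $\nabla H=0$ and $\nabla^2H=0$.

Consequently $S_{\nu\nu}\to-1/m$, and the kernel of $D^2u$ at the base point is tangent. So $\gamma\to0$. Moreover $u$ is not a translator, since the velocity of a translator lies in this kernel and is not tangent. By Proposition \ref{models}(c), $u$ is the product of a Euclidean space with a compact model.

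\step{3} We show that $Z=O(\mu)$. The first group in \eqref{explicit} is a basis of $\JJ_{-1/2}(u)$. The $1$-jets of its members at the base point are independent, because the compact factor is strictly concave. By Lemma \ref{approx}, this basis is the limit of a basis of $\JJ_{-1/2}(\bar u_j)$.

The function $\partial_e\bar u_j$ belongs to $\JJ_{-1/2}(\bar u_j)$, and its gradient at the base point is $O(\mu)$. After subtracting a constant, its coefficients in this basis are therefore $O(\mu)$. So its Hessian is $O(\mu)$, and so is $Z$.

\step{4} We have $Z(e^\top,\nu)=\partial_t\phi-\gamma Z(\nu,\nu)$. By \eqref{touch} for $\phi$ and Steps 2 and 3, this is at least $-o(\mu)$. Now \eqref{Lphi} gives
\[
-\mu^{-2}L\phi\geq\frac2m-o(1).
\]
On the other hand, \eqref{touch} and \eqref{Lpsi} bound the left side above by $\frac1m+o(1)$. This is a contradiction.
\end{proof}

We can now prove Theorem \ref{improve}. Let $\varepsilon_*$ be smaller than all the thresholds above. If the theorem fails for some $K$ and $\ell$, there is a sequence of counterexamples with $H(z_0)\to\infty$ and with constants tending to infinity. Put $\delta=1/\log H(z_0)$. By Proposition \ref{harnack}, \eqref{rate} and \eqref{global}, there are models whose defects are $O(\delta)$ on every bounded $\dd$-ball about $z_0$.

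By Lemma \ref{linear}, the defects are $O(\delta)$ in every $C^\ell$, and the rescaled flows converge to a covering of a model. Models of type at most $n-2$ are simply connected, so the covering is trivial. Define $\Psi$ at the final time by projection. The trajectories of the flow solve the equation $\dot x=D\bar u/|D\bar u|^2$ of the model up to errors $O(\delta)$ in $C^\ell$. So the two parametrized flows are $O(\delta)$-close on the given neighborhood. A dilation by $1+O(\delta)$ normalizes the curvature of the model at $\bar p$. This contradiction proves Theorem \ref{improve}. \qed

\section{Proof of Theorem 1.1}\label{sec-main}

Put $\kappa=[n-\frac1c]$, so that $\kappa\leq n-2$. By Theorem \ref{improve}, it suffices to find $\Lambda(n,N,c)$ such that all points with $H^2t\geq\Lambda$ are $\varepsilon_*$-canonical. In this section constants may depend on $c$.

The pinching and the condition $H>0$ are preserved \cite{AB}. So $W=\frac4{3n}H^2-|A|^2$ is comparable to $H^2$. We use the following inequalities, valid for $n\geq5$ \cite[Sections 3 and 5]{Lyn}; see also \cite{AB,Naf22}:
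\begin{equation}\label{pinch}
\begin{aligned}
(\partial_t-\Delta)W&\geq2|h|^2W+\tfrac{2(5n-8)}{9n}|\nabla A|^2,\\
(\partial_t-\Delta)|\hat A|^2&\leq\tfrac{29}{30}\,W^{-1}|\hat A|^2\,(\partial_t-\Delta)W .
\end{aligned}
\end{equation}

\begin{lemma}[a priori estimates]\label{apriori}
Where $H^2t\geq1$, we have $|\nabla^\ell A|\leq C_\ell H^{\ell+1}$. Every pointed limit at points with $H^2t\to\infty$ lies in an $(n+1)$-plane and satisfies $h\geq0$.
\end{lemma}

\begin{proof}
We follow the gradient estimate of \cite{HS}. Put $X=|\nabla A|^2$ and $G=W+1/t$. Recall that $(\partial_t-\Delta)X\leq-2|\nabla^2A|^2+C|A|^2X$. The ratio $X/G^2$ tends to zero as $t\to0$. At a positive maximum, $\nabla\log X=2\nabla\log G$, and Kato's inequality absorbs the gradient terms. So
\[
0\leq(\partial_t-\Delta)\log\frac X{G^2}\leq C|A|^2-\frac2G(\partial_t-\Delta)G\leq CG-\frac X{CG}.
\]
Thus $|\nabla A|\leq C(H^2+1/t)$.

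Rescale so that $H=1$ at a point with $t\geq1$, and fix a small ball about it. Go backward in time. As long as $H\leq2$ on the ball, the oscillation of $H$ there is small. Testing the evolution equation of $H^2$ against a cutoff function shows that a weighted mean of $H^2$ changes at a bounded rate. Hence $\frac12\leq H\leq2$ on the ball for a definite time, and interior estimates bound all derivatives.

Next choose a sequence realizing the upper limit of $|\hat A|^2/W$, over all our flows, as $H^2t\to\infty$. On the pointed limit, this ratio has a maximum at the base point. By \eqref{pinch}, the maximum is zero. So $\hat A=0$ on all limits. Since $h$ has rank at least two, they lie in $(n+1)$-planes \cite[Proposition 2.5]{Naf22}.

In the same way, if $\lambda_1/H$ were negative on some limit, it would attain a negative minimum on another. By Hamilton's strong maximum principle \cite{Ham86}, the lowest eigenspace of $h$ would be parallel on an open set. Then $\lambda_1\lambda_n=0$, which is false. (Compare \cite{HK17}.)
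\end{proof}

We now use Perelman's induction on scales, as in \cite{Per,Naf20}. Fix $\varepsilon\ll\varepsilon_*$, and suppose there are points with $H^2t\to\infty$ which are not $\varepsilon$-canonical. On each flow, over a compact time interval, choose such a point at which $H^2t$ is more than half its supremum among such points. Let $\MM$ be the pointed limit, normalized so that $H=1$ and $t=0$ at the base point, and cut off at time $0$.

By Lemma \ref{apriori}, $\MM$ is a locally convex hypersurface flow. Its points with $H\geq2$ are limits of $\varepsilon$-canonical points, so Lemmas \ref{local} and \ref{sheet} apply to it. Applying Theorem \ref{improve} to the approximating flows, we also get:
\begin{equation}\label{blowups}
\text{every pointed limit of $\MM$ at points with $H\to\infty$ is a model.}
\end{equation}

\begin{lemma}[completeness]\label{complete}
The time slices of $\MM$ are complete.
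\end{lemma}

\begin{proof}
Otherwise some slice contains a divergent path $\Gamma$ of finite length. Since $|\nabla H^{-1}|\leq C$ and $\MM$ is complete for $\dd$, we have $H\to\infty$ along $\Gamma$. Move its endpoint to the spacetime origin, and discard later times.

Let $\rho$ be small and dyadic. The proof of Lemma \ref{sheet} shows that the $\rho$-ancestors of all points near the end of $\Gamma$ lie within distance $R_0$ of one of them, which we call $a_\rho$. It also shows that the lemma holds with the points $a_\rho$ in place of the $z_l$.

By \eqref{blowups}, the limits at $a_\rho$ as $\rho\to0$ are models singular at the origin. Taking a tangent flow of one of them, we find $\rho_j\to0$ such that the limit at $a_{\rho_j}$ is a cylinder $\R^k\times S^{n-k}$. The function $\chi=(\lambda_1+\dots+\lambda_k)/H$ is a nonnegative viscosity supersolution of $L$, and $\chi(a_{\rho_j})\to0$.

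We claim that $\chi$ has a zero in $\BB(a_\rho,R_1)$ for arbitrarily small $\rho$. If not, decrease $c_0$ so that $\chi>0$ on all these balls. Let $m_\rho$ be the minimum of $\chi$ over those of scale at least $\rho$. The subsolution $\phi=(m_\rho-\chi)_+$ vanishes on them and is at most $m_\rho$ everywhere. Argue as for \eqref{global}, using case (iii) of Lemma \ref{local} with $a=-1$ and $r=\rho$. The ratio $H^2\phi/\omega_{-1,\rho}$ can only be near its supremum where $\varrho_\rho$ is comparable to $c_0$. Hence $\phi\leq Cm_\rho\varrho_\rho^2H$ on $\Sigma$, with $C$ independent of $\rho$. This gives $m_{\rho/2}\geq(1-C\rho)m_\rho$. So $\inf m_\rho>0$, a contradiction. The claim follows.

Fix a large $j$. Choose a zero $b\in\BB(a_\rho,R_1)$ with $\rho\ll\rho_j$, and let $b'$ be its $\rho_j$-ancestor. By the strong maximum principle, $\chi=0$ on the past of $b'$. The point $b'$ is at bounded distance from $a_{\rho_j}$, so the flow near it is close to the cylinder. By \cite{Ham86}, it splits off $\R^k$ there, with a closed convex cross-section $O$. By analyticity and $\dd$-completeness, the component of the slice through $b'$ is $\R^k\times O$.

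By uniqueness for flows of bounded curvature, the product flow from this slice, up to time $0$ or its extinction, is a component of $\MM\cap\{t\geq t(b')\}$. This component contains $b$. The end of $\Gamma$ is joined to $b$ within $\{t\geq-C\rho^2\}$, while $t(b')\leq-\rho_j^2/C$. So $\Gamma$ lies in a slice of the product flow. But $H$ is bounded on each such slice.
\end{proof}

By Sacksteder's theorem \cite{Sac}, each component of a time slice of $\MM$ bounds a convex set. Start with the component $\partial\Omega_0$ through the base point. Each compact piece of a slice can be flowed for a short time, and by convexity these pieces account for the whole nearby slice in any given ball. So we obtain a maximal smooth nested family $\partial\Omega_t\subset\MM$, for $t\in(t_1,0]$.

The curvature of this family is bounded on bounded subsets of $\R^{n+1}$. Otherwise, rescale at points with $H\to\infty$. The sets $\Omega_t$ all contain a fixed ball, so by \eqref{blowups} we would obtain a model whose interior contains an open cone. Its cylindrical blow-down rules this out.

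Suppose $t_1>-\infty$. By comparison with shrinking spheres, the sets $\Omega_t$ do not exhaust $\R^{n+1}$. Take a segment from an interior point of $\Omega_0$ to a point outside all of them. Its intersections with $\partial\Omega_t$ trace a path of finite $\dd$-length, which converges in $\MM$ as $t\downarrow t_1$. The slice through the limit extends the family, a contradiction.

Thus $\partial\Omega_t$ is a convex ancient solution. It satisfies $|A|^2\leq cH^2$ with $c<1$, so no sequence of its rescalings converges to a Grim hyperplane. By \cite[Theorem 1.1]{BLL}, it is noncollapsed. It is therefore a model, and its type satisfies $\frac1{n-k}\leq c$. Hence the chosen points are $\varepsilon$-canonical far out in the sequence. This contradiction proves the estimate of Theorem \ref{main}. \qed

\section{Appendix: Optimality of the Rate}

If a flow is $\varepsilon$-close in $C^2$ to a model at a point, then $\lambda_1/H\geq-C\varepsilon$ there, because models are convex. The last assertion of Theorem \ref{main} thus follows from the next proposition. Its proof uses a barrier in the style of Friedman and McLeod \cite{FM}.

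\begin{proposition}
Let $n\geq5$ and $\frac1{n-1}<c<\frac4{3n}$. There is a closed hypersurface with $H>0$ and $|A|^2\leq cH^2$ whose flow contains points with $H\to\infty$ and $\lambda_1/H\leq-c'/\log H$, for some $c'>0$.
\end{proposition}

\begin{proof}
Put $m=n-1$. For a hypersurface of revolution with profile $r(x)$, let $s=-rr_{xx}/(1+r_x^2)$ be the ratio of the axial to the rotational principal curvature. Then $|A|^2/H^2=(s^2+m)/(s+m)^2$. This is less than $c$ for $-2\beta\leq s\leq2$, if $\beta>0$ is small.

Take $r=\sqrt{\sigma^2+\beta x^2}$ for $|x|\leq2$, and close it off by smoothed tangent spherical caps. We can keep $-2\beta\leq s\leq2$ and $r^2\leq\sigma^2+2\beta x^2$, and arrange that the caps converge smoothly as $\sigma\to0$.

Since $(\partial_t-\Delta)(r^2-2\beta x^2)\leq-2(m-2\beta)$, the flow becomes singular at a time $T\leq\sigma^2$. Fix $\sigma$ small. By pseudolocality \cite{INS}, the part $|x|\geq\frac12$ stays smooth and $C^1$-close to its initial position up to time $T$. In particular, $r$ and $p=r_x$ have positive lower bounds at $x=1$. On $[0,1]$ we have
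\[
r_t=\frac{p_x}{1+p^2}-\frac mr,\qquad p_t=\frac{p_{xx}}{1+p^2}-\frac{2pp_x^2}{(1+p^2)^2}+\frac{mp}{r^2},\qquad p(0,t)=0 .
\]
So $p\geq0$, and $p$ stays bounded as long as $r(0,t)$ is bounded below. Hence $r(0,t)\to0$ as $t\to T$.

Put $\delta=1/\log(R/r)$, with $R$ so large that $0<\delta\leq\frac12$. Put $q=\epsilon x\delta/r$. For small $\epsilon>0$, we have $p\geq q$ initially and at $x=0,1$. Where $p=q$ and $p_x=q_x$, we have $rp_x=\epsilon\delta-(1-\delta)p^2$, and
\begin{align*}
\Big(\partial_t-\frac{\partial_x^2}{1+p^2}\Big)(p-q)
&=\frac p{r^2}\Big[m\delta+\frac{(2-3\delta+2\delta^2)p^2-2\epsilon\delta(1-\delta)}{1+p^2}-\frac{2(\epsilon\delta-(1-\delta)p^2)^2}{(1+p^2)^2}\Big]\\
&\geq\frac p{r^2}(m-4\epsilon)\delta\geq0 .
\end{align*}
Here we used $2-3\delta+2\delta^2\geq2(1-\delta)^2$. By the maximum principle, $p\geq q$ for all $t<T$.

Thus $\lambda_1=-r_{xx}\leq-\epsilon\delta/r$ at $x=0$. At that point $1/r\leq|A|\leq H\leq m/r$. Therefore $H\to\infty$ and $\lambda_1/H\leq-\epsilon\delta/m\leq-c'/\log H$.
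\end{proof}

\end{document}
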